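\documentclass[12pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bp}{\bar\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\lr}[1]{\langle#1\rangle}

\begin{document}

\title{A short proof of Georgieva's orientability formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Georgieva's formula for the first Stiefel--Whitney class of the determinant line bundle of a loop of real Cauchy--Riemann operators on bordered surfaces. If two such loops have isomorphic boundary conditions, their direct sum is complex linear up to a compact operator, for a complex structure given by an explicit $2\times2$ matrix. This reduces the formula to the indices of two operators on the disk. The proof involves no nodal surfaces and no gluing analysis.
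\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Pseudoholomorphic curves are counted with signs, which come from orientations of the determinant lines of linearized Cauchy--Riemann operators. For closed curves such orientations always exist, because the linearization differs from a complex linear operator by a compact one \cite[Section 3.2]{MS}. Multiplication by $i$ does not preserve a Lagrangian boundary condition, and the moduli spaces of open Gromov--Witten theory can fail to be orientable.

For disks, this failure was studied by de Silva \cite{deS} and by Fukaya, Oh, Ohta and Ono \cite{FOOO}, who proved orientability for relatively spin Lagrangians; see also \cite[Lemma 11.7]{Sei}. Solomon \cite{Sol} treated relatively pin Lagrangians and fixed domains of any genus. Georgieva \cite{Geo} then computed the holonomy of the orientations for all boundary conditions and varying domains. Her proof pinches off a disk at each boundary circle and applies the gluing isomorphism for determinant lines from \cite{EES,WW}. On the disks, it uses an evaluation isomorphism in rank one and the non-orientable family constructed in \cite[Proposition 8.1.7]{FOOO}. Cr\'etois \cite{Cre} obtained related formulas for real curves, and Chen and Zinger \cite{CZ} give a systematic account of the orientations induced by spin and pin structures.

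This note proves Georgieva's formula by making the argument for closed curves apply in the bordered case. The only analytic inputs are the Riemann--Roch theorem, Rellich's compactness theorem, and the existence of the determinant line bundle.

\medskip

A \textsf{bundle pair} $(E,F)$ over a manifold $M$ with boundary is a smooth complex vector bundle $E\to M$ together with a smooth real subbundle $F\subset E|_{\partial M}$ such that $E|_{\partial M}=F\oplus iF$. Let $\Sigma$ be a compact oriented surface with boundary circles $C_1,\dots,C_h$. A \textsf{real Cauchy--Riemann operator} on a bundle pair over $\Sigma$ has the form
\[
D=\nabla^{0,1}+A,\qquad \nabla^{0,1}=\tfrac12(\nabla+i\nabla\circ j),
\]
and acts on sections of $E$ with boundary values in $F$. Here $j$ is a complex structure on $\Sigma$ inducing the orientation, $\nabla$ is a complex connection on $E$, and $A\colon E\to\Lambda^{0,1}\otimes_\C E$ is a real linear bundle homomorphism.

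Let $\phi$ be a diffeomorphism of $\Sigma$ which preserves the orientation and maps each $C_k$ to itself. Its mapping torus
\[
M_\phi=\big(\Sigma\times[0,1]\big)\big/(x,1)\sim(\phi(x),0)
\]
fibers over $S^1$, with fibers $\Sigma_t$. The circle $C_k$ sweeps out a component $T_k$ of $\partial M_\phi$. A \textsf{family} on a bundle pair over $M_\phi$ consists of real Cauchy--Riemann operators $D_t$ on the fibers $\Sigma_t$ whose complex structures and coefficients depend continuously on $t$. It has a determinant line bundle $\det D\to S^1$.

\begin{thm}[{Georgieva \cite[Theorem 1.1]{Geo}}]\label{main}
Let $D$ be a family of real Cauchy--Riemann operators on a bundle pair $(E,F)$ over $M_\phi$, and let $\alpha_k$ be a section of $T_k\to S^1$ for each $k$. Put
\[
a_k=\lr{w_1(F),C_k},\qquad b_k=\lr{w_1(F),\alpha_k},\qquad c_k=\lr{w_2(F),T_k}.
\]
Then
\begin{equation}\label{formula}
\lr{w_1(\det D),S^1}=\sum_{k=1}^h\big((a_k+1)b_k+c_k\big)\in\Z_2.
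\end{equation}
\end{thm}

\begin{remark}\label{section}
A change of $\alpha_k$ adds a multiple of $a_k$ to $b_k$. Since $(a_k+1)a_k=0$, this does not affect \eqref{formula}.
\end{remark}

The main step is to show that the left side of \eqref{formula} depends only on the bundle $F$ over the boundary tori, and not on the surface or on $E$. Given two families with the same $F$, we consider pairs $(\xi,\xi')$ consisting of one section for each family. Away from the boundary, such pairs have the complex structure $(i\xi,-i\xi')$. Near the boundary they also have the complex structure $(-\xi',\xi)$, which preserves the boundary condition. These two structures anticommute, so one can be rotated into the other across a collar. The result commutes with the direct sum of the operators up to a compact error, and so the two holonomies are equal. It then suffices to check \eqref{formula} for sums of four line bundle pairs over $D^2\times S^1$.

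\begin{remark}
The main step is a form of excision, which was introduced into orientation problems by Donaldson; see \cite[Section 7.1]{DK} and \cite{Up}. Mixing sections on two manifolds by a matrix of cutoff functions is a familiar device from relative index theory \cite{Bun}. The closest precedent we know for our complex structure is the comparison of the real bundle pairs $2L$ and $L\oplus\sigma^*\overline L$ over a single symmetric surface by Georgieva and Zinger \cite{GZ}. The reduction to disks and the classification of boundary conditions by Stiefel--Whitney classes are also part of the plan of \cite{Geo}. Split bundle pairs over the disk and sign changes on their summands appear in \cite[Section 2]{Sol} and \cite{CZ}. The proof below uses no result from these works.
\end{remark}

Section~\ref{prelim} recalls standard facts about determinant lines and records two topological lemmas. Section~\ref{proof} contains the proof of Theorem~\ref{main}.

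\section{Conventions and preliminaries}\label{prelim}

Let $P\colon X\to Y$ be a norm-continuous family of Fredholm operators between real Banach bundles over a compact base. Choose sections $\eta_1,\dots,\eta_m$ of $Y$ which span the cokernel of every $P_t$. The kernels of the surjections
\[
X_t\oplus\R^m\to Y_t,\qquad (\xi,v)\mapsto P_t\xi+\sum_l v_l\eta_l(t),
\]
form a vector bundle $V$, and $\det P\cong\Lambda^{\mathrm{top}}V$; see \cite[Section A.2]{MS}. When the base is $S^1$, we write $\ve(P)=\lr{w_1(\det P),S^1}$. The description by $V$ gives three properties.
\begin{itemize}
\item[(D1)] $\ve(P\oplus P')=\ve(P)+\ve(P')$.
\item[(D2)] $\ve$ is invariant under homotopies of Fredholm families. In particular, it is unchanged by adding a norm-continuous family of compact operators.
\item[(D3)] If $X$ and $Y$ carry norm-continuous fiberwise complex structures $J$ with $PJ=JP$, then $\ve(P)=0$.
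\end{itemize}
For (D3), use the sections $J\eta_l$ together with the $\eta_l$; then $V$ is a complex vector bundle.

Fix $p>2$. For a bundle pair $(E,F)$ over $M_\phi$, let $X_t$ be the space of $W^{1,p}$ sections of $E|_{\Sigma_t}$ with boundary values in $F$, and let $Y_t$ be the space of $L^p$ sections of $\Lambda^{0,1}\otimes_\C E|_{\Sigma_t}$. By the Riemann--Roch theorem \cite[Theorem C.1.10]{MS}, every real Cauchy--Riemann operator $X_t\to Y_t$ is Fredholm. Its index is $n\chi(\Sigma)+\mu$, where $n$ is the rank and $\mu$ is the Maslov index. We need the index only for $\Sigma=D^2$, $E=\C$ and $F_{e^{i\theta}}=e^{ia\theta/2}\R$, where it equals $a+1$.

Fix a connection $\nabla$ on $E$. Any family $D$ is linearly homotopic to the family $\nabla^{0,1}$ with the same fiberwise complex structure. Any two fiberwise complex structures are homotopic, by interpolating compatible metrics. By (D2), the number
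\[
\ve(E,F):=\ve(D)
\]
is therefore independent of $D$. By (D1), it is additive under direct sums of bundle pairs and under disjoint unions of surfaces. In computing it we may take $D$ and the $\eta_l$ to be smooth over $M_\phi$. The topology of the finite-rank bundle $V$ is that of uniform convergence, since $W^{1,p}\subset C^0$. Hence $\ve(E,F)$ does not depend on how the fibration $M_\phi\to S^1$ is presented as a mapping torus.

\begin{lem}\label{collar}
The fibration $M_\phi\to S^1$ is isomorphic to the mapping torus of a diffeomorphism which is the identity on a collar of $\partial\Sigma$.
\end{lem}

\begin{proof}
Each $T_k\to S^1$ is an oriented circle bundle, so it is trivial. The flow of an inward vector field tangent to the fibers extends these trivializations to a collar of $\partial M_\phi$. By a partition of unity, $\partial/\partial t$ has a lift to $M_\phi$ which is the product lift on a smaller collar. The flow of this lift presents $M_\phi$ as the mapping torus of its time-one map, which is the identity on that collar.
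\end{proof}

\begin{lem}\label{classify}
Two real vector bundles of the same rank $n\ge3$ over a torus are isomorphic if they have the same $w_1$ and $w_2$.
\end{lem}

\begin{proof}
The map $(w_1,w_2)\colon BO(n)\to K(\Z_2,1)\times K(\Z_2,2)$ between connected spaces is an isomorphism on $\pi_1$ and $\pi_2$ and is onto on $\pi_3$. It thus induces a bijection on homotopy classes of maps from any two-dimensional CW complex.
\end{proof}

\section{Determinant line bundles and boundary conditions}\label{proof}

We state two propositions, derive Theorem~\ref{main} from them, and then prove each in turn.

Let $\phi$ and $\phi'$ be diffeomorphisms of surfaces $\Sigma$ and $\Sigma'$ as above. We say that $M_\phi$ and $M_{\phi'}$ \textsf{share a collar} if open collars of $\partial\Sigma$ and $\partial\Sigma'$ are identified, preserving orientations, with a single surface $N$ on which both $\phi$ and $\phi'$ are the identity. Then $N\times S^1$ is a neighborhood of the boundary in both mapping tori.

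\begin{prop}\label{compare}
Suppose that $M_\phi$ and $M_{\phi'}$ share a collar, and let $(E,F)$ and $(E',F')$ be bundle pairs over them. If $F\cong F'$ over the common boundary, then $\ve(E,F)=\ve(E',F')$.
\end{prop}

Let $x,y\in H^1(\partial D^2\times S^1;\Z_2)$ be the basis dual to $\partial D^2\times\mathrm{pt}$ and $\mathrm{pt}\times S^1$. Then $x^2=y^2=0$, and $xy$ evaluates to $1$ on the torus.

\begin{prop}\label{models}
For all $a,b,c\in\{0,1\}$ and $n\ge4$, there is a bundle pair $(E,F)$ of rank $n$ over $D^2\times S^1$ with
\[
w(F)=1+ax+by+cxy,\qquad \ve(E,F)=(a+1)b+c.
\]
\end{prop}

\begin{proof}[\bf\emph{Proof of Theorem \ref{main}}]
Adding four copies of the trivial pair $(\C,\R)$ to $(E,F)$ changes neither side of \eqref{formula}, so we may assume that the rank is at least $4$. By Lemma~\ref{collar}, we may assume that $\phi$ is the identity on a collar $N$. By Remark~\ref{section}, we may then take $\alpha_k=\mathrm{pt}\times S^1$.

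Let $\Sigma'$ be a disjoint union of $h$ disks. Identify each component of $N$ with the annulus $\{\frac12<|z|\le1\}$ in one of them, preserving orientations. Then $M_\phi$ and $\Sigma'\times S^1$ share a collar. Over the $k$-th component of $\Sigma'\times S^1$, let $(E'_k,F'_k)$ be the pair given by Proposition~\ref{models} for $(a_k,b_k,c_k)$ and the rank of $F|_{T_k}$. Lemma~\ref{classify} gives $F'_k\cong F|_{T_k}$. By Proposition~\ref{compare},
\[
\ve(E,F)=\sum_{k=1}^h\ve(E'_k,F'_k)=\sum_{k=1}^h\big((a_k+1)b_k+c_k\big).\qedhere
\]
\end{proof}

\begin{proof}[\bf\emph{Proof of Proposition \ref{compare}}]
A smooth isomorphism $F\to F'$ complexifies to an isomorphism $E\to E'$ over the boundary. Extend it over $N\times S^1$ by parallel transport along the collar direction, and use it to identify the two pairs there. By a partition of unity, we can choose smooth fiberwise complex structures and connections on the two sides which agree over $N\times S^1$, after shrinking $N$. Let $D$ and $D'$ be the resulting families $\nabla^{0,1}$, and put
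\[
P=D\oplus D'\colon X\oplus X'\to Y\oplus Y'.
\]
As differential operators, $D$ and $D'$ are complex linear and agree over $N\times S^1$.

Choose a smooth compactly supported function $\rho\colon N\to[0,\pi/2]$ which equals $\pi/2$ on the boundary, and extend it by zero to both surfaces. Multiplication by $\sin\rho$, followed by extension by zero, turns sections of $E$ into sections of $E'$ and vice versa. The same holds for $(0,1)$-forms. Thus the matrix
\[
J=\begin{pmatrix} i\cos\rho&-\sin\rho\\ \sin\rho&-i\cos\rho\end{pmatrix}
\]
acts on pairs $(\xi,\xi')$ of sections and on pairs of forms. Matrix multiplication gives $J^2=-1$. On the boundary we have $J(\xi,\xi')=(-\xi',\xi)$, so $J$ preserves the boundary condition $F\oplus F'$. Hence $J$ is a complex structure on both $X\oplus X'$ and $Y\oplus Y'$. It is norm-continuous in $t$, since $N$ and $\rho$ do not depend on $t$ and the identification of the bundles is smooth.

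By the Leibniz rule,
\[
K:=PJ-JP=\begin{pmatrix} i\,\bp\cos\rho&-\bp\sin\rho\\ \bp\sin\rho&-i\,\bp\cos\rho\end{pmatrix},
\]
where each entry is multiplication by a smooth $(0,1)$-form supported in $N$. So $K$ factors through the inclusion $W^{1,p}\to L^p$ and is compact by Rellich's theorem. The family
\[
Q:=P-\tfrac12JK=\tfrac12(P-JPJ)
\]
is therefore a compact perturbation of $P$, and it satisfies $QJ=\frac12(PJ+JP)=JQ$. By (D1), (D2) and (D3),
\[
\ve(E,F)+\ve(E',F')=\ve(P)=\ve(Q)=0.\qedhere
\]
\end{proof}

\begin{proof}[\bf\emph{Proof of Proposition \ref{models}}]
For $a,b\in\{0,1\}$, take the pair $(\C,e^{ia\theta/2}\R)$ over $D^2\times[0,1]$ and identify its two ends by multiplication by $(-1)^b$. This gives a rank one pair $\cL_{a,b}$ over $D^2\times S^1$, whose real subbundle has $w_1=ax+by$. The constant family $\bp$ descends to $\cL_{a,b}$. Its holonomy is multiplication by $(-1)^b$ on both the kernel and the cokernel, and its index is $a+1$. Therefore
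\[
\ve(\cL_{a,b})=(a+1)b.
\]
Now let $\cW=\cL_{1,0}\oplus\cL_{0,1}\oplus\cL_{1,1}$. Then $\ve(\cW)=0+1+0=1$, and the real subbundle of $\cW$ has total Stiefel--Whitney class
\[
(1+x)(1+y)(1+x+y)=1+xy.
\]
The pair
\[
\cL_{a,b}\oplus\cW^{\oplus c}\oplus\cL_{0,0}^{\oplus(n-1-3c)}
\]
has rank $n$. Its real subbundle has total class $(1+ax+by)(1+cxy)=1+ax+by+cxy$, and its invariant $\ve$ equals $(a+1)b+c$.
\end{proof}

\end{document}
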